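\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\CCC}{\textup{Club-CC}}
\newcommand{\SCC}{{\rm SCC}^{\rm cof}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\sword}{0^{\rm sword}}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\pset}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cat}{{}^\frown}

\title[The strength of Club Chang's Conjecture]{Small measures of positive Mitchell order and the strength of Club Chang's Conjecture}
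\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Club Chang's Conjecture, a principle of Cox and Shelah, asks for Chang substructures of $\omega_2$ that contain a club in their supremum. We place its consistency strength between two largeness properties of the set of measurable cardinals. Using the Mitchell order on small measures, we show that the principle can be forced if the measurable cardinals below some cardinal form a set in a strong Ramsey measure. This hypothesis is weaker than $o(\kappa)=2$. In the other direction, we show that the principle yields an inner model in which the measurable cardinals are stationary below an inaccessible cardinal.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Chang's Conjecture} states that for every $F:[\omega_2]^{<\omega}\to\omega_2$ there is a set $X\subseteq\omega_2$ closed under $F$ with $|X|=\omega_1$ and $|X\cap\omega_1|=\omega$. Silver forced it from an $\omega_1$-Erd\H os cardinal (cf.~\cite{KM}), and Donder showed that this hypothesis is necessary (cf.~\cite{DJK}). Cox and Shelah introduced in \cite{CS} the stronger \emph{Club Chang's Conjecture}, $\CCC$, which also requires that $X$ contain a club subset of $\sup X$. They proved that $\CCC$ refutes $\square_{\omega_1,\omega}$. Chang's Conjecture, in contrast, is consistent with $\square_{\omega_1,2}$ by a theorem of Sakai \cite{Sakai}, and Neeman and Susice obtained this combination from an $\omega_1$-Erd\H os cardinal \cite{NS}.

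Cox and Shelah also proposed a consistency proof for $\CCC$ from a hypothesis between $o(\kappa)=\kappa^+$ and $o(\kappa)=\kappa^{++}$. Their argument passes through a model in which every structure on $\kappa$ has, for stationarily many inaccessible $\gamma<\kappa$, a set of indiscernibles that is club in $\gamma$ (Definition~7 and Theorem~10 of \cite{CS}). There is no such model, because a club in $\gamma$ has points of cofinality $\omega$ and points of cofinality $\omega_1$, and a unary predicate tells them apart. Even if the proposed upper bound is granted, it is very far from Donder's lower bound.

In this article, we show that the strength of $\CCC$ lies strictly between a proper class of measurable cardinals and $o(\kappa)=2$. The upper bound uses an idea of Carmody, Gitman and Habi\v c \cite{CGH}, who carried the Mitchell order over to the small measures that characterize Ramsey and Ramsey-like cardinals. A small measure $U$ on $\gamma$ measures only the sets in a model $M_U$ of size $\gamma$, and it lies above the measures found in the ultrapower of $M_U$. We will use small measures that lie above a full normal measure of the ultrapower. Equivalently, they concentrate on measurable cardinals, and we say that they have \emph{positive order}. As in \cite{CGH}, an unbounded set $I\subseteq\gamma$ \emph{certifies} $U$ if $U$ consists of the subsets of $\gamma$ in $M_U$ that contain a tail of $I$.

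\begin{definition}\label{def:suitable}
An inaccessible cardinal $\kappa$ is \emph{suitable} if for every $A\subseteq V_\kappa$ there are stationarily many measurable $\gamma<\kappa$ carrying a small measure $U$ such that
\begin{enumerate}
\item $A\cap V_\gamma\in M_U$,
\item $U$ has positive order,
\item $U$ is certified by a stationary subset of $\gamma$.
\end{enumerate}
\end{definition}

\begin{theorem}
If $\kappa$ is suitable, then there is a semiproper forcing extension in which $\kappa=\omega_2$ and $\CCC$ holds.
\end{theorem}

\noindent The small measure supplies indiscernibles, which can be added to a countable hull without adding countable ordinals. To continue a closed set past a limit stage, we must make the hull cofinal in the next indiscernible $\delta$. We do this with Namba forcing, which is semiproper at stage $\delta$ because the measure has positive order.

A reflection argument in the Mitchell order shows that suitability is much weaker than the existence of a full measure of positive order.

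\begin{theorem}
If $\lambda$ carries a strong Ramsey measure of positive order, in particular if $o(\lambda)\geq2$, then $\lambda$ is a limit of suitable cardinals.
\end{theorem}

We will also show that a stationary set of measurable cardinals cannot be avoided.

\begin{theorem}
If $\CCC$ holds, then there is an inner model with an inaccessible cardinal below which the measurable cardinals are stationary.
\end{theorem}

\noindent Thus $o(\kappa)=2$ proves the consistency of $\CCC$, and $\CCC$ proves the consistency of a proper class of measurable cardinals. We do not obtain an equiconsistency. What remains open is how large the set of measurable cardinals must be, in the range from being stationary to belonging to a strong Ramsey measure.

\section{Preliminaries}

\subsection{Small measures}
Let $\gamma$ be inaccessible. We consider transitive models $M\models\ZFC^-$ of size $\gamma$ such that $V_\gamma\in M$ and every set has size at most $\gamma$ in $M$. By a \emph{small measure} on $\gamma$ we mean an ultrafilter $U$ on $\pset(\gamma)\cap M$, for such a model $M=M_U$, that contains the tails of $\gamma$, is normal for sequences in $M$, and is \emph{weakly amenable}: $U\cap x\in M$ for all $x\in M$. It has \emph{positive order} if it contains the set of measurable cardinals below $\gamma$.

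A small measure $U$ is a \emph{strong Ramsey measure} if $M_U$ is closed under sequences of length less than $\gamma$. In that case the ultrapower $N_U$ of $M_U$ is well-founded, and $M_U=H_{\gamma^+}^{N_U}$ is an element of $N_U$. See \cite{Gitman} and \cite{CGH} for these facts.

\subsection{Forcing constructions}
We write $N\sqsubseteq N'$ if $N\subseteq N'$ and $N\cap\omega_1=N'\cap\omega_1$. A condition is \emph{semigeneric} for $N$ if it forces $N\sqsubseteq N[\dot G]$. A poset $\p$ is \emph{semiproper} if, for a regular $\theta$ with $\p\in H_\theta$ and club many countable $N\prec H_\theta$, every condition in $N$ has an extension that is semigeneric for $N$. The same then holds for all countable $N$ containing $\p$ that are elementary in a sufficiently large $H_\chi$, or in $V_\gamma$ for an inaccessible $\gamma$.

Let $G\subseteq\p$ be $V$-generic. If $d$ is a function whose domain is a maximal antichain of $\p$, we write $d(G)$ for its value at the member of the antichain that lies in $G$. Suppose that $\p\in y\prec V_\gamma$, where $y$ need not be in $V$. Then $y[G]\prec V_\gamma[G]$, and $y[G]\cap V$ is the set of all $d(G)$ with $d\in y$. The same holds with $H_\chi$ in place of $V_\gamma$. We call a set $y$ \emph{$G$-generic} if $A\cap G\subseteq y$ for every maximal antichain $A\in y$ of $\p$. For $y$ as above, this implies $y[G]\cap V=y$.

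Throughout, $\la\p_\alpha\ra$ is the following revised countable support iteration. At even stages, including limit stages, we force with the lottery sum of all semiproper posets whose underlying set is contained in $H_{\omega_3}$. So the generic filter selects one of these posets and forces with it. At an odd stage $\alpha$, we collapse $|\p_\alpha|$ to $\omega_1$ with countable conditions. We write $G_\alpha$ for the generic filter on $\p_\alpha$, and $V_\delta$ always refers to the ground model. Shelah's iteration theorems give the following.

\begin{theorem}[Shelah, {\cite[Chapter X]{Shelah}}]
For $\alpha<\beta$, the quotient $\p_\beta/G_\alpha$ is semiproper in $V[G_\alpha]$. If $\delta$ is Mahlo, then $\p_\alpha\in V_\delta$ for all $\alpha<\delta$, the poset $\p_\delta=\bigcup_{\alpha<\delta}\p_\alpha$ has the $\delta$-cc, and $\delta=\omega_2$ in $V[G_\delta]$.
\end{theorem}

\subsection{Namba forcing}
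From now on, $\theta$ denotes $(2^{\omega_2})^+$, computed in the model in which we are working. Namba forcing $\Nm$ consists of the nonempty trees $T\subseteq\omega_2^{<\omega}$ in which every node has an extension with $\omega_2$ immediate successors. It is ordered by inclusion and adds a cofinal $\omega$-sequence to $\omega_2^V$. For $t\in T$, let $T[t]$ be the tree of nodes of $T$ comparable with $t$.

The next lemma adapts Shelah's fusion argument from \cite[Chapter XII]{Shelah}. It builds a descending sequence in an auxiliary poset together with the Namba sequence.

\begin{lemma}\label{lem:fusion}
Let $\mathbb S$ be a poset with dense subsets $D_n$ for $n<\omega$. Suppose that each $s\in\mathbb S$ is assigned a countable $Y_s\prec H_\theta$ so that
\begin{enumerate}
\item $s'\leq s$ implies $Y_s\subseteq Y_{s'}$,
\item for every $\eta<\omega_2$, the set of $s$ with $Y_s\cap\omega_2\not\subseteq\eta$ is dense.
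\end{enumerate}
Let $s_0\in\mathbb S$ and $T_0\in\Nm\cap Y_{s_0}$. Then some $T\leq T_0$ forces that there is a descending sequence $\la s_n\mid n<\omega\ra$ with $s_{n+1}\in D_n$ such that, for $Y=\bigcup_nY_{s_n}$, the generic filter meets $E\cap Y$ for every dense open $E\subseteq\Nm$ in $Y$.
\end{lemma}

\begin{proof}
Let $\la E_{s,k}\mid k<\omega\ra$ list the dense open subsets of $\Nm$ in $Y_s$. Fix a surjection $n\mapsto(i_n,k_n)$ onto $\omega\times\omega$ with $i_n\leq n$. We define $s_\sigma\in\mathbb S$ and $T_\sigma\in\Nm\cap Y_{s_\sigma}$ for $\sigma\in\omega_2^{<\omega}$, starting with $s_0$ and $T_0$.

Suppose that $\sigma$ has length $n$. In $Y_{s_\sigma}$, choose $T'\leq T_\sigma$ in $E_{s_{\sigma\restrict i_n},k_n}$ and a node $t_\sigma$ with $\omega_2$ immediate successors in $T'$. By recursion on $\xi<\omega_2$, choose $s_{\sigma\cat\xi}\leq s_\sigma$ in $D_n$ and increasing ordinals $\alpha_{\sigma,\xi}\in Y_{s_{\sigma\cat\xi}}$ with $t_\sigma\cat\alpha_{\sigma,\xi}\in T'$. This is possible because, by (1) and (2), we can make the new model contain an ordinal below $\omega_2$ that bounds all earlier choices. By elementarity, it then contains a larger ordinal extending $t_\sigma$ in $T'$. Let $T_{\sigma\cat\xi}=T'[t_\sigma\cat\alpha_{\sigma,\xi}]$.

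Let $T$ be the tree of initial segments of the nodes $t_\sigma$. It is a condition below $T_0$, and $T[t_\sigma\cat\alpha_{\sigma,\xi}]\leq T_{\sigma\cat\xi}$. For each $n$, the trees $T[t_\sigma\cat\alpha_{\sigma,\xi}]$ with $|\sigma|=n$ form a maximal antichain below $T$. So a generic filter containing $T$ determines a sequence $x$ such that it contains every $T_{x\restrict n}$. The conditions $s_n=s_{x\restrict n}$ are as required.
\end{proof}

The principle $\SCC$ states that for every countable $N\prec H_\theta$ and every $\eta<\omega_2$, there is a countable $N'$ with $N\sqsubseteq N'\prec H_\theta$ and $N'\cap\omega_2\not\subseteq\eta$ (cf.~\cite{CoxSakai}). To verify it, it suffices to find club many countable $y\subseteq H_{\omega_3}$ for which there are unboundedly many $\beta<\omega_2$ such that $f(\beta)\in y$ for all $f:\omega_2\to\omega_1$ in $y$. Indeed, any countable $N\prec H_\theta$ contains such a club, so $N\cap H_{\omega_3}$ belongs to it, and we can take $N'=\{f(\beta)\mid f\in N\}$.

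The following lemma is due to Shelah \cite[Chapter XII]{Shelah}. We include a proof for our iteration.

\begin{lemma}\label{lem:scc}
If $\delta$ is measurable, then in $V[G_\delta]$ the principle $\SCC$ holds and $\Nm$ is semiproper.
\end{lemma}

\begin{proof}
Fix a normal measure $\mu$ on $\delta$, a large regular $\chi$, and $\eta<\delta$. Suppose that $p$ forces that $N\prec\la H_\chi[G_\delta],\in,H_\chi^V\ra$ is countable and contains $\mu$, $G_\delta$ and the iteration up to $\delta$. Let $N_0=N\cap V$, so that $N=N_0[G_\delta]$. By the $\delta$-cc, some $Z\in V$ of size less than $\delta$ is forced to cover $N_0$, and there is $\alpha<\delta$ such that $p\in\p_\alpha$ and $N_0$ has a $\p_\alpha$-name. Choose a Mahlo cardinal $\beta\in\bigcap(\mu\cap Z)$ above $\alpha$ and $\eta$.

Let $p\in G_\beta$. In $V[G_\beta]$, let $N_1=\{f(\beta)\mid f\in N_0\text{ is a function on }\delta\}$. Then $N_0\cup\{\beta\}\subseteq N_1\prec H_\chi^V$, and $N_1\cap V_\beta\subseteq N_0$ by normality. By the $\beta$-cc, every countable ordinal in $N_1[G_\beta]$ is $d(G_\beta)$ for some $d\in N_1\cap V_\beta$, and so is forced to be in $N$. A condition in $\p_\delta/G_\beta$ that is semigeneric for $N_1[G_\beta]$ therefore forces $N\sqsubseteq N_1[G_\delta]$. In particular, it forces $f(\beta)\in N$ for all $f:\delta\to\omega_1$ in $N$. By density, $\SCC$ holds in $V[G_\delta]$.

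Given a countable $N\prec H_\theta$ and $T_0\in\Nm\cap N$, apply Lemma~\ref{lem:fusion} to the poset of countable $N'$ with $N\sqsubseteq N'\prec H_\theta$, ordered by reverse inclusion, with $Y_{N'}=N'$. The resulting tree is semigeneric for $N$.
\end{proof}

\section{Small measures of positive order}

We first locate the suitable cardinals. The proof finds small measures below a given one in the Mitchell order. It follows the argument of \cite{CGH} that strongly Ramsey cardinals have the maximum Ramsey rank.

\begin{theorem}
If $W$ is a strong Ramsey measure of positive order on $\lambda$, then the set of suitable cardinals below $\lambda$ is in $W$. Such a measure exists whenever $o(\lambda)\geq2$.
\end{theorem}

\begin{proof}
Let $j:M\to N$ be the ultrapower map of $M=M_W$, and fix $A\subseteq V_\lambda$ in $M$. Since $M=H_{\lambda^+}^N$ and $W$ is weakly amenable, we can successively choose transitive $M_n\prec M$ in $M$ with $A,V_\lambda\in M_0$ and $M_n,W\cap M_n\in M_{n+1}$. By the closure of $M$, both $M'=\bigcup_nM_n$ and $U=W\cap M'$ are in $M$. In $N$, the filter $U$ is a small measure of positive order with $M_U=M'$.

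Let $I$ be the diagonal intersection of an enumeration of $U$ in $M$. Then $I\in W$, and $I$ certifies $U$. Every club subset of $\lambda$ in $N$ belongs to $W$, so $I$ is stationary in $N$. Moreover, $\lambda$ is measurable in $N$, since $W$ has positive order.

Let $\Gamma_A$ be the set of measurable $\gamma<\lambda$ carrying a small measure with properties (1)--(3) of Definition~\ref{def:suitable}. This set is definable over $\la V_\lambda,\in,A\ra$. Since $j(A)\cap V_\lambda=A$, we have shown that $\lambda\in j(\Gamma_A)$. So $\Gamma_A\in W$, and $\Gamma_A$ is stationary in $N$. The models $M$ and $N$ have the same subsets of $V_\lambda$, and hence $\lambda$ is suitable in $N$. Suitability below $\lambda$ is computed correctly in $M$, so the first assertion follows.

If $o(\lambda)\geq2$, let $\mu$ be a normal measure on $\lambda$ concentrating on measurable cardinals. Build a chain $\la M_\xi\mid\xi<\lambda\ra$ of transitive elementary submodels of $H_{\lambda^+}$ of size $\lambda$, each closed under ${<}\lambda$-sequences, with $M_\xi,\mu\cap M_\xi\in M_{\xi+1}$. The restriction of $\mu$ to the union is a strong Ramsey measure of positive order.
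\end{proof}

The forcing construction will use small measures through the following lemma.

\begin{lemma}\label{lem:hull}
Let $U$ be a small measure of positive order on $\gamma$ that is certified by a stationary set, and let $R\subseteq V_\gamma$ be in $M_U$. There are a stationary set $J\subseteq\gamma$ of measurable cardinals and a countable family $\F$ of functions from $V_\gamma$ to $V_\gamma$ such that the operation
\[
h(x)=\{f(s)\mid f\in\F,\ s\in x^{<\omega}\}
\]
has the following properties, for all $x\subseteq V_\gamma$ in any forcing extension.
\begin{enumerate}
\item $x\subseteq h(x)=h(h(x))\prec\la V_\gamma,\in,R\ra$.
\item If $f\in\F$ and $a\in h(x)$, then $f\restrict a\in h(x)$.
\item If $\delta\in J$, then $h(V_\delta)=V_\delta$, and $h(x\cup\{\delta\})\cap V_\delta=h(x)$ whenever $x\subseteq V_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f:V_\gamma\to V_\gamma$ in $M_U$, let $f^*(s)=b$ if $s$ is a finite sequence and $\{\xi<\gamma\mid f(s\cat\xi)=b\}\in U$. Let $f^*(s)=\emptyset$ in all other cases. By weak amenability, $f^*\in M_U$. Take a countable $Y\prec M_U$ that contains $V_\gamma$ and $R$ and is closed under $f\mapsto f^*$. Let $\F$ consist of the functions from $V_\gamma$ to $V_\gamma$ in $Y$.

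The family $\F$ contains the projections and a set of Skolem functions for $\la V_\gamma,\in,R\ra$, and it is closed under composition and rearrangement of arguments. This gives (1). If $f,g\in\F$, then $s\mapsto f\restrict g(s)$ is in $\F$, which gives (2).

For $f\in\F$ and a finite sequence $s\in V_\gamma$, normality implies that
\[
B_{f,s}=\{\xi<\gamma\mid f(s\cat\xi)\notin V_\xi\text{ or }f(s\cat\xi)=f^*(s)\}\in U.
\]
Let $I$ be a stationary set certifying $U$, and choose $t(f,s)<\gamma$ with $I\setminus t(f,s)\subseteq B_{f,s}$. Let $J$ be the set of measurable $\delta\in I$ such that $V_\delta$ is closed under $f$ and $t(f,\cdot)$ for all $f\in\F$. A tail of $I$ consists of measurable cardinals, so $J$ is stationary. If $\delta\in J$ and $x\subseteq V_\delta$, then every element of $h(x\cup\{\delta\})$ has the form $f(s\cat\delta)$ with $f\in\F$ and $s\in x^{<\omega}$. Since $\delta\in B_{f,s}$, such an element either lies outside $V_\delta$ or equals $f^*(s)\in h(x)$.
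\end{proof}

\section{Forcing Club Chang's Conjecture}

We will add closed sets of order type $\omega_1$ by countable initial segments, as in the usual forcing for Friedman's problem \cite{Friedman}. Namba forcing was combined with club shooting in iterations of this kind by Shelah \cite[Chapter XI]{Shelah} and by Gitik \cite{Gitik}. The additional difficulty here is that the hull of the closed set must not acquire new countable ordinals.

\begin{theorem}\label{th:upper}
If $\kappa$ is suitable, then $\p_\kappa$ forces $\kappa=\omega_2$ and $\CCC$.
\end{theorem}

\begin{proof}
Since $\kappa$ is Mahlo, it becomes $\omega_2$. Fix $p_0\in\p_\kappa$ and a name for a function $F:[\kappa]^{<\omega}\to\kappa$. For $a\in[\kappa]^{<\omega}$, choose a function $d_a\in V_\kappa$ on a maximal antichain such that $F(a)=d_a(G_\kappa)$ is forced. Let $A\subseteq V_\kappa$ code $\la\p_\alpha\mid\alpha<\kappa\ra$ and $\la d_a\mid a\in[\kappa]^{<\omega}\ra$. Choose $\gamma$ and $U$ as in Definition~\ref{def:suitable} with $p_0\in\p_\gamma$ and $\la V_\gamma,\in,A\cap V_\gamma\ra\prec\la V_\kappa,\in,A\ra$. Apply Lemma~\ref{lem:hull} with $R=A\cap V_\gamma$ to obtain $J$, $\F$ and $h$. Call $y\subseteq V_\gamma$ a \emph{hull} if $h(y)=y$.

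In $V[G_\gamma]$, let $\cl(x)$ be the least $G_\gamma$-generic hull containing $x$. This is the closure of $x$ under $\F$ and under the function that sends a maximal antichain of $\p_\gamma$ to its member in $G_\gamma$. So $\cl$ is a finitary closure operation, and it takes countable sets to countable sets. By the choice of $A$, each set $\cl(x)\cap\gamma$ is closed under $F$ in $V[G_\kappa]$.

Suppose $\delta\in J$. By elementarity and the $\delta$-cc, the maximal antichains of $\p_\gamma$ that lie in $V_\delta$ are exactly the maximal antichains of $\p_\delta$. So $\cl(V_\delta)=V_\delta$, the restriction of $\cl$ to subsets of $V_\delta$ depends only on $G_\delta$, and a subset of $V_\delta$ is $G_\gamma$-generic if and only if it is $G_\delta$-generic.

\begin{claim}\label{cl:tail}
Suppose $\alpha<\gamma$ and $y\in V[G_\alpha]$ is a countable hull with $\alpha\in y$. Then some condition in $\p_\gamma/G_\alpha$ forces $\cl(y)\cap\omega_1\subseteq y[G_\alpha]$.
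\end{claim}

\begin{proof}
Choose $\delta\in J$ with $y\subseteq V_\delta$, and let $z=h(y\cup\{\delta\})$. Then $z\cap V_\delta=y$. Functions from antichains of $\p_\alpha$ to $\omega_1$ lie in $V_\delta$, so $y[G_\alpha]\sqsubseteq z[G_\alpha]$. The model $z[G_\alpha]$ contains the semiproper poset $\p_\delta/G_\alpha$. Let $q$ be semigeneric for it, and suppose $q\in G_\delta$. Then $y[G_\alpha]\sqsubseteq z[G_\delta]$.

The set $w=z[G_\delta]\cap V$ is $G_\delta$-generic by the elementarity of $z[G_\delta]$. It is also a hull. Indeed, a finite sequence $s$ from $w$ is $d(G_\delta)$ for some $d\in z$. For $f\in\F$, we have $f\circ d\in z$ by Lemma~\ref{lem:hull}(2), and so $f(s)=(f\circ d)(G_\delta)\in w$. Thus $w\cap V_\delta$ is a $G_\gamma$-generic hull containing $y$. It therefore contains $\cl(y)$, and $q$ is as required.
\end{proof}

For $\delta\in J$ and a countable $c\subseteq\delta$ in $V[G_\delta]$, let
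\[
z^\delta_c=h(\cl(c)\cup\{\delta\}).
\]
By Lemma~\ref{lem:hull}(3), we have $z_c^\delta\cap V_\delta=\cl(c)$. All maximal antichains of $\p_\delta$ lie in $V_\delta$, so $z^\delta_c$ is $G_\delta$-generic. Hence
\begin{equation}\label{eq:trace}
z^\delta_c[G_\delta]\cap\delta=\cl(c)\cap\delta.
\end{equation}

In $V[G_\gamma]$, let $\varepsilon=\cl(\emptyset)\cap\omega_1$. Let $\q$ consist of the countable closed sets $c\subseteq\gamma$ with $\cl(c)\cap\omega_1=\varepsilon$, ordered by end-extension. Every nonempty condition has a maximum.

\begin{claim}\label{cl:extend}
Every condition in $\q$ has extensions with arbitrarily large maximum below $\gamma$.
\end{claim}

\begin{proof}
Suppose that $p$ forces that $c\in\q$ has no extension with maximum above $\eta$. By the $\gamma$-cc, there is $\delta\in J$ above $\eta$ such that $p\in\p_\delta$ and $c$ has a $\p_\delta$-name as a bounded subset of $\delta$. Let $p\in G_\delta$. By \eqref{eq:trace} and Claim~\ref{cl:tail}, we can extend $G_\delta$ to $G_\gamma$ so that $\cl(z^\delta_c)\cap\omega_1=\varepsilon$. Then $c\cup\{\delta\}\in\q$, a contradiction.
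\end{proof}

\begin{claim}\label{cl:main}
In $V[G_\gamma]$, the poset $\q$ is semiproper and adds no $\omega$-sequences of ordinals.
\end{claim}

\begin{proof}
We will show that the following holds for every countable $N\prec H_\theta$ containing $\q$ and every $c_0\in\q\cap N$.
\begin{quote}
$(*)$ There is $c^*\leq c_0$ such that, for every dense open $D\subseteq\q$ in $N$, the condition $c^*$ extends a member of $D\cap N'$ for some countable $N'$ with $N\sqsubseteq N'\prec H_\theta$.
\end{quote}
Such a $c^*$ lies in all dense open sets in $N$. It also decides each name in $N$ for a countable ordinal with a value in some $N'\cap\omega_1=N\cap\omega_1$. So $(*)$ implies the claim.

Suppose that $p\in\p_\gamma$ forces that $N$ and $c_0$ are a counterexample. Since $J$ is stationary, we can find in $V$ a model $Z\prec H_\chi$, for a large regular $\chi$, that contains $p$, $\p_\gamma$ and names for $\q$, $N$, $c_0$ and $H_\theta$, and satisfies $Z\cap V_\gamma=V_\delta$ for some $\delta\in J$. Let $\sigma:\bar Z\to H_\chi$ invert the transitive collapse. Whenever $p\in G_\gamma$, it lifts to an elementary map
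\[
\sigma:\bar Z[G_\delta]\to H_\chi[G_\gamma]
\]
that fixes the bounded subsets of $\delta$ in its domain. The preimages $\bar\q$, $\bar N$, $c_0$ and $\bar H$ of our four objects depend only on $G_\delta$, and $\bar\q\subseteq\q$. Since $\gamma$ is measurable, $\bar Z[G_\delta]$ satisfies $\SCC$ by Lemma~\ref{lem:scc} and elementarity. It also satisfies Claim~\ref{cl:extend} for $\bar\q$.

Fix $G_\delta$ containing $p$ and work in $V[G_\delta]$, where $\delta=\omega_2$. Let $\mathbb S$ be the set of pairs $(N',c)\in\bar Z[G_\delta]$ such that, in that model, $N'$ is countable, $\bar N\sqsubseteq N'\prec\bar H$, and $c\in\bar\q\cap N'$ extends $c_0$. Let $(N'',c')\leq(N',c)$ if $N'\subseteq N''$ and $c'\leq c$. To the pair $(N',c)$ assign the model
\[
Y_{(N',c)}=z^\delta_c[G_\delta]\cap H_\theta\prec H_\theta,
\]
where $H_\theta$ is now computed in $V[G_\delta]$.

Hypothesis (1) of Lemma~\ref{lem:fusion} is clear. For (2), first use $\SCC$ in $\bar Z[G_\delta]$ to put a large ordinal below $\delta$ into $N'$. Then extend $c$ past this ordinal inside the enlarged model, and recall that $c\subseteq Y_{(N',c)}$. Finally, for each of the countably many dense open $D\subseteq\bar\q$ in $\bar N$, the set of $(N',c)$ with $c\in D$ is dense in $\mathbb S$.

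Apply Lemma~\ref{lem:fusion} to these dense sets, starting from $(\bar N,c_0)$ and the full tree, to obtain $T\in\Nm$. Since $\delta$ is measurable, $\Nm$ is one of the posets in the lottery sum at stage $\delta$. Extend $G_\delta$ to a filter $G_{\delta+1}$ that selects $\Nm$ and contains $T$. Let $\la(N_n,c_n)\mid n<\omega\ra$ be the sequence given by the lemma, and let $y=\bigcup_nz^\delta_{c_n}$. This is a countable hull in $V[G_{\delta+1}]$, and it contains $\delta+1$.

A $\p_{\delta+1}$-name in $y$ for an ordinal below $\delta$ yields an $\Nm$-name in $y[G_\delta]$. By the lemma, the latter is decided by a condition of the generic filter that belongs to $y[G_\delta]$. So by \eqref{eq:trace},
\[
y[G_{\delta+1}]\cap\delta=y[G_\delta]\cap\delta=\bigcup_n\cl(c_n)\cap\delta.
\]
In particular, $y[G_{\delta+1}]\cap\omega_1=\varepsilon$. The displayed set also contains the terms of the Namba sequence, so it is cofinal in $\delta$. For $\eta<\delta$, the set $\cl(\eta)\cap\delta$ is bounded in $\delta$, since it has size at most $\omega_1$ in $V[G_\delta]$. It follows that $\bigcup_nc_n$ is cofinal in $\delta$.

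By Claim~\ref{cl:tail}, we can extend $G_{\delta+1}$ to $G_\gamma$ so that $\cl(y)\cap\omega_1=\varepsilon$. The set
\[
c^*=\bigcup_nc_n\cup\{\delta\}
\]
is countable, closed and contained in $y$. So it is a condition in $\q$ extending every $c_n$. Each dense open set in $N$ is $\sigma(D)$ for some $D\in\bar N$. For some $n$ we have $c_n\in D\cap N_n$. Then $c_n\in\sigma(D)\cap\sigma(N_n)$ and $N\sqsubseteq\sigma(N_n)$. Thus $c^*$ witnesses $(*)$, contradicting $p\in G_\gamma$.
\end{proof}

We return to the proof of the theorem. By Claim~\ref{cl:main}, there is an extension of $p_0$ that selects $\q$ at stage $\gamma$. Let $G_\kappa$ contain it, and let $C$ be the union of the resulting generic filter on $\q$. By Claim~\ref{cl:extend}, $C$ is club in $\gamma$. Its proper initial segments are countable, and $\gamma$ has uncountable cofinality in $V[G_{\gamma+1}]$ by Claim~\ref{cl:main}. So $C$ has order type $\omega_1$.

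The set $X=\cl(C)\cap\gamma$ is closed under $F$, has size $\omega_1$, and contains the club $C$ in its supremum. Since $\cl$ is finitary, $X\cap\omega_1=\varepsilon$. As $p_0$ and the name for $F$ were arbitrary, $\p_\kappa$ forces $\CCC$.
\end{proof}

Our iteration adds Cohen reals at cofinally many stages, so the continuum is $\omega_2$ in the extension.

\begin{question}
Does a suitable cardinal suffice for the consistency of $\CCC$ with the Continuum Hypothesis?
\end{question}

\section{Club Chang's Conjecture requires many measurable cardinals}

The lower bound starts from Donder's analysis of Chang substructures \cite{DJK}, to which we add a covering argument in the style of Dodd, Jensen and Mitchell (cf.~\cite{MitchellCovering}). As in Mitchell's work on J\'onsson cardinals \cite{MitchellJonsson}, we allow the collapsed core model to move in a comparison and copy its iteration. The main point is that the ordinals of countable cofinality that are regular in the core model, and lie in a club without measurable cardinals, must eventually all be indiscernibles.

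\subsection{The core model}
Recall that $\sword$ is the least mouse whose top measure concentrates on measurable cardinals. Assume that it does not exist. We use the mice and the core model $K$ of \cite[Chapters 4--7]{Zeman}, whose measures have order zero and whose iterations are linear. We write $M|\nu$ for the initial segment of $M$ of height $\nu$, without its top measure. The critical point of a measure with index $\nu$ is the largest cardinal of $M|\nu$. In particular, a mouse has at most one total measure on each cardinal. We need the following standard facts, for which see \cite{Zeman}, and \cite{SZ} for square.

\begin{enumerate}
\item[(K1)] The coiteration of two mice terminates, with finitely many drops. One of the mice \emph{loses}, meaning that its side does not drop and its last model is an initial segment, possibly improper, of the other last model. For countable mice the coiteration has countable length.
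\item[(K2)] An index $\nu$ used in a normal iteration is a cardinal in all later models. These models agree below $\nu$ with the model in which $\nu$ was used, and later critical points exceed $\nu$.
\item[(K3)] If $\pi:\bar M\to M$ is elementary and $M$ is a mouse, then so is $\bar M$, and normal iterations of $\bar M$ can be copied onto $M$. The last copy map agrees with $\pi$ below the first index used. If there are no drops, the copy maps commute with the iteration maps. A premouse is a mouse if its countable elementary substructures collapse to mice.
\item[(K4)] Let $K'$ be a set-length iterate of $K$ without drops, and let $\eta$ be a limit cardinal of $K'$. Every sound mouse $P$ with $P|\eta=K'|\eta$ and ultimate projectum $\eta$ is an initial segment of $K'$.
\item[(K5)] Every elementary embedding of $K$ into a transitive class is an iteration map. So its critical point, if any, is measurable in $K$ and is not measurable in the target.
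\item[(K6)] $K$ satisfies ${\rm GCH}$, and $\square_\beta$ for every infinite cardinal $\beta$.
\end{enumerate}

We also use that an iteration map formed from ordinary ultrapowers by normal measures is continuous at every regular cardinal that is not measurable.

\begin{lemma}\label{lem:measurable}
Suppose that $\cf(\eta)>\omega$, that $I\subseteq\eta$ is unbounded, and that every regressive function on $\eta$ in $K$ is constant on a tail of $I$. Then $\eta$ is measurable in $K$.
\end{lemma}

\begin{proof}
The subsets of $\eta$ in $K$ that contain a tail of $I$ form a normal $K$-ultrafilter. Any countably many of them have a common element, so the ultrapower of $K$ is well-founded. The ultrapower map has critical point $\eta$, and (K5) applies.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:lower}
Suppose that $\CCC$ holds and $\sword$ does not exist. Then, in $K$, the cardinal $\omega_2^V$ is inaccessible and the measurable cardinals below it are stationary.
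\end{theorem}

\begin{proof}
All of $\omega_1$, $\omega_2$ and $\omega_3$ are computed in $V$. Let $\chi$ be large and regular. Applying $\CCC$ to a function coding Skolem functions, we can put any given set in $H_\chi$ into some $X\prec H_\chi$ such that $X\cap\omega_1$ is countable and $X\cap\omega_2$ has order type $\omega_1$ and contains a club in its supremum (cf.~\cite[Lemma 4]{CS}).

Suppose that $\omega_2=(\beta^+)^K$. Take such an $X$ containing $\beta$ and a $\square_\beta$-sequence $\la C_\alpha\ra$ of $K$, and let $\gamma=\sup(X\cap\omega_2)$. Uncountably many limit points $\delta$ of $C_\gamma$ lie in $X$. The order types of the sets $C_\delta=C_\gamma\cap\delta$ are then distinct elements of the countable set $X\cap\beta$, which is absurd. So $\omega_2$ is inaccessible in $K$.

Now suppose towards a contradiction that $D\in K$ is a club in $\omega_2$ containing no measurable cardinal of $K$. We may assume $\min D>\omega_1$. Let
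\[
T=\{\alpha\in D\mid\alpha\text{ is regular in }K\text{ and }\cf^V(\alpha)=\omega\}.
\]
Take $X$ as above containing $K|\omega_3$, $D$ and $T$. Let $\pi$ invert its transitive collapse, and let $\bar K$, $\bar D$ and $\bar T$ be the preimages of these three sets. Let $\varepsilon=X\cap\omega_1$ and $\gamma=\sup(X\cap\omega_2)$. Then $\pi(\varepsilon)=\omega_1$, $\pi(\omega_1)=\omega_2$ and $\gamma\in D$. The structure $\bar K$ is a mouse satisfying $\ZFC^-$, in which $\omega_1$ is inaccessible.

\begin{claim}\label{cl:loses}
$\bar K$ loses the coiteration with some countable mouse.
\end{claim}

\begin{proof}
Otherwise every countable mouse loses against $\bar K$. Let $\mu=\varepsilon$ if $\varepsilon$ is a limit cardinal of $\bar K$, and otherwise let $\mu$ be its cardinal predecessor in $\bar K$.

Let $S$ be the collapse of a countable elementary substructure of a large $K|\lambda$ that includes $\varepsilon+1$. Since $S|\varepsilon=\bar K|\varepsilon$, all critical points in the coiteration of $S$ with $\bar K$ are at least $\mu$. So every subset of $\mu$ in $S$ lies in the last model on the side of $S$. It therefore lies in the last model $\bar K_\infty$ on the other side, and hence in $\bar K$ by (K2). Varying $S$, we get $\pset(\mu)\cap K\subseteq\bar K$. If $\mu<\varepsilon$, then $(\mu^+)^K=\omega_1$, and so $\pset(\mu)\cap K$ is uncountable while $\pset(\mu)\cap\bar K$ is countable. Thus $\mu=\varepsilon$, and
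\[
U=\{B\in\pset(\varepsilon)\cap K\mid\varepsilon\in\pi(B)\}
\]
is a normal $K$-ultrafilter.

Suppose that $\Ult(K,U)$ is ill-founded. We can then choose $S$ to contain ordinal-valued functions $f_n$ on $\varepsilon$ such that $B_n=\{\xi\mid f_{n+1}(\xi)<f_n(\xi)\}\in U$ for all $n$. Move these functions along the iteration of $S$ and restrict them to $\varepsilon$. This gives functions $g_n\in\bar K_\infty$ with the same sets $B_n$. By (K2) and (K3), the copy map $\pi_\infty$ on $\bar K_\infty$ satisfies $\pi_\infty(B_n)=\pi(B_n)$. So the ordinals $\pi_\infty(g_n)(\varepsilon)$ form an infinite descending sequence, which is impossible.

By (K5), $\varepsilon$ is measurable in $K$ and not in $\Ult(K,U)$. But if $B$ is the set of measurable cardinals of $K$ below $\varepsilon$, then $\pi(B)$ is the corresponding set below $\omega_1$. So $B\in U$, and $\varepsilon$ is measurable in $\Ult(K,U)$. This is a contradiction.
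\end{proof}

Fix a countable mouse $S$ as in Claim~\ref{cl:loses}. Its iterates at countable stages are countable, so the coiteration with $\bar K$ lasts at least $\omega_1$ steps, and the first $\omega_1$ indices are countable. Let $M$ and $N$ be the iterates of $S$ and $\bar K$ at stage $\omega_1$, and let $j:\bar K\to N$ be the iteration map. Then $M|\omega_1=N|\omega_1$. Since $\bar K$ loses, (K2) also gives $\pset(\omega_1)\cap N\subseteq M$.

If $j(\delta)>\omega_1$ for a double successor cardinal $\delta<\omega_1$ of $\bar K$, then the coiteration of the countable mice $S$ and $\bar K|\delta$ would go through the same first $\omega_1$ steps, contrary to (K1). It follows that $j(\omega_1)=\omega_1$. Copy the iteration leading to $N$ onto $K$. This gives an iteration map $k:K\to K'$ and an elementary map $\pi':N\to k(K|\omega_3)$ with
\[
\pi'\circ j=k\circ\pi.
\]

On the side of $S$, discard the idle steps and a countable initial segment. We are left with an iteration $\la M_\xi,i_{\xi,\eta}\mid\xi\leq\eta\leq\omega_1\ra$ without drops, where $M_0$ is countable, $M_{\omega_1}=M$, and both $\omega_1$ and $j(\bar D)$ are in the range of $i_{0,\omega_1}$. Let $\kappa_\xi$ be the critical point at stage $\xi$, and let $\tau_\xi\in M_\xi$ be the preimage of $\omega_1$. For $\xi<\omega_1$ the ordinal $\tau_\xi$ is moved later, so $\kappa_\xi\leq\tau_\xi$. Call $\xi$ a \emph{main stage} if $\kappa_\xi=\tau_\xi$, and let $E$ be the set of critical points at main stages.

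If $\xi$ is a limit ordinal and $i_{\zeta,\omega_1}[\tau_\zeta]\subseteq\xi$ for all $\zeta<\xi$, then $\tau_\xi\leq\xi\leq\kappa_\xi$, so $\xi$ is a main stage. If $\xi$ is a limit of main stages, then $\tau_\xi=\sup_{\zeta<\xi}\kappa_\zeta\leq\kappa_\xi$, so $\xi$ is again a main stage. Hence $E$ is club in $\omega_1$. Discarding a further initial segment, we may assume that $0$ is a main stage.

No projectum of $M_\xi$ now lies in the interval $(\kappa_0,\tau_\xi]$. So the functions into $\pset(\tau_\xi)$ that are used in forming the fine ultrapower of $M_\xi$ all belong to $M_\xi$, and on this part of the models the iteration proceeds by ordinary ultrapowers. Let $\la f_n\mid n<\omega\ra$ list the images under $i_{0,\omega_1}$ of the functions from $\tau_0^{<\omega}$ to $\tau_0$ in $M_0$. The usual properties of iterated ultrapowers give the following.
\begin{enumerate}
\item[(a)] If $\xi$ is a main stage and $\xi<\eta\leq\omega_1$, then every regressive function on $\tau_\eta$ in the range of $i_{\xi,\eta}$ is constant on $E\cap[\kappa_\xi,\tau_\eta)$.
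\item[(b)] Every countable ordinal in the range of $i_{\zeta+1,\omega_1}$ is $f_n(s)$ for some $n$ and some $s\in(\kappa_\zeta+1)^{<\omega}$.
\item[(c)] The map $i_{\xi,\eta}$ is continuous at every regular cardinal of $M_\xi$ below $\tau_\xi$ that is not measurable in $M_\xi$.
\end{enumerate}

\begin{claim}\label{cl:unbounded}
There is a club $E_0\subseteq E$ of fixed points of $j$, and $T$ is unbounded in $\omega_2$.
\end{claim}

\begin{proof}
Let $E_0$ be the club of $\delta\in E\cap\bar D$ with $j[\delta]\subseteq\delta$. Each $\delta\in E_0$ is regular in $M$, and so in $N$. If $f:\rho\to\delta$ were a cofinal map in $\bar K$ with $\rho<\delta$, then $\ran(j(f))\cap\delta$ would be cofinal in $\delta$ and of size at most $j(\rho)<\delta$ in $N$. So $\delta$ is regular in $\bar K$. It is not measurable there, and therefore $j(\delta)=\sup j[\delta]=\delta$.

Since $X$ contains a club in $\gamma$, we have $\pi(\delta)=\sup\pi[\delta]$ for club many $\delta<\omega_1$. For such $\delta\in E_0$, the ordinal $\pi(\delta)$ lies in $D$, is regular in $K$, and has countable cofinality. So $\bar T$ is unbounded in $\omega_1$, and the claim follows by elementarity.
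\end{proof}

We now transfer the functions $f_n$ to $K'$. Let $\gamma'=\sup\pi'[\omega_1]=\sup k[\gamma]$. This is a limit cardinal of $K'$, and it has cofinality $\omega_1$ in $V$.

\begin{claim}\label{cl:lift}
There are a function $e\in K'$ and an ordinal $\beta^*<\gamma'$ such that for every $n$ there is $\beta<\beta^*$ with $\pi'(f_n(s))=e(\beta)(\pi'(s))$ for all $s\in\omega_1^{<\omega}$.
\end{claim}

\begin{proof}
Let $R=M|\nu$, where $\nu$ is the index of the total measure of $M$ on $\omega_1$. Then $R\models\ZFC^-$, its largest cardinal is $\omega_1$, and it contains each $f_n$. For a main stage $\xi$, let $R_\xi$ be the corresponding initial segment of $M_\xi$. By (K2), $R_\xi$ is a proper initial segment of $N|\omega_1$. The model $R$ is the direct limit of the $R_\xi$ under the iteration maps, which are elementary on these structures.

Let $\tilde\pi:R\to R^*$ be the ultrapower by the extender derived from $\pi'\restrict(N|\omega_1)$. Its elements have the form $[a,g]$, where $g\in R$ is a function on a countable ordinal $u$ and $a<\pi'(u)$. A formula $\varphi$ holds of $[a_1,g_1],\dots,[a_m,g_m]$ if and only if
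\[
(a_1,\dots,a_m)\in\pi'\bigl(\{(x_1,\dots,x_m)\mid R\models\varphi(g_1(x_1),\dots,g_m(x_m))\}\bigr).
\]
Given countably many elements $[a,g]$, choose a main stage $\xi$ such that each $g$ has domain below $\kappa_\xi$ and equals $i_{\xi,\omega_1}(\bar g)$ for some $\bar g\in R_\xi$. The assignment $[a,g]\mapsto\pi'(\bar g)(a)$ preserves all formulas and maps into $\pi'(R_\xi)$, an initial segment of $K'$. So $R^*$ is well-founded, and we take it to be transitive. By (K3), its proper initial segments are mice.

The map $\tilde\pi$ agrees with $\pi'$ on $N|\omega_1$ and sends $\omega_1$ to $\gamma'$, and $R^*|\gamma'=K'|\gamma'$. Cofinally many levels of $R^*$ are sound with projectum $\gamma'$. By (K4), $R^*=K'|\nu^*$ for some $\nu^*\leq({\gamma'}^+)^{K'}$.

Suppose that equality holds, and let $f\in K$ be a regressive function on $\gamma$. Then $k(f)\restrict\gamma'=[a,g]$, where we may assume that every value of $g$ is a regressive function on $\omega_1$. Choose a main stage $\xi$ for $g$ as above. Every value of $g$ is in the range of $i_{\xi,\omega_1}$, and so is constant on $E\setminus\kappa_\xi$ by (a). Hence $k(f)$ is constant on $\pi'[E\setminus\kappa_\xi]$. For $\delta\in E_0$ we have $\pi'(\delta)=k(\pi(\delta))$, so $f$ is constant on a tail of $\pi[E_0]$. By Lemma~\ref{lem:measurable}, $\gamma$ is measurable in $K$. This contradicts $\gamma\in D$.

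So there is a surjection $e:\gamma'\to R^*$ in $K'$. Since $\cf(\gamma')=\omega_1$, there is $\beta^*<\gamma'$ such that every $\tilde\pi(f_n)$ lies in $e[\beta^*]$.
\end{proof}

Fix $\beta_0<\omega_1$ with $\beta_0>\kappa_0$ and $\pi'(\beta_0)>\beta^*$.

\begin{claim}\label{cl:cover}
$j[\bar T\setminus\beta_0]\subseteq E$.
\end{claim}

\begin{proof}
Let $\bar\alpha\in\bar T\setminus\beta_0$, and put $\alpha=\pi(\bar\alpha)$ and $\alpha'=j(\bar\alpha)$. Since $\alpha$ has countable cofinality, $\pi$ is continuous at $\bar\alpha$. Since $\alpha$ is regular and not measurable in $K$, the map $k$ is continuous at $\alpha$. From $\pi'\circ j=k\circ\pi$, we see that $\pi'$ maps $\alpha'$ cofinally into $\pi'(\alpha')=k(\alpha)$, which is regular in $K'$.

Suppose that $\alpha'\notin E$, and let $\lambda>0$ be least with $\kappa_\lambda\geq\alpha'$. First assume that $\kappa_\lambda=\alpha'$. Then $\alpha'<\tau_\lambda$ is measurable in $M_\lambda$, so it is not in the preimage of $j(\bar D)$ in $M_\lambda$. That preimage is closed, so it misses some interval $(\rho,\alpha']$ with $\rho<\alpha'$. Then $j(\bar D)$ misses $(\rho,i_{\lambda,\omega_1}(\alpha')]$, although $\alpha'\in j(\bar D)$.

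Thus $\alpha'<\kappa_\lambda$, and $\alpha'$ is regular and not measurable in $M_\lambda$. There is $\zeta<\lambda$ such that the range of $i_{\zeta+1,\omega_1}$ is cofinal in $\alpha'$. If $\lambda$ is a successor, take $\zeta+1=\lambda$. If $\lambda$ is a limit, take $\zeta$ with $\alpha'\in\ran(i_{\zeta+1,\lambda})$ and use (c). Now (b) and Claim~\ref{cl:lift} show that
\[
k(\alpha)\cap\{e(\beta)(s)\mid\beta<\beta^*,\ s\in\pi'(\kappa_\zeta+1)^{<\omega}\}
\]
is cofinal in $k(\alpha)$, where undefined values are omitted. This set belongs to $K'$. It has size less than $k(\alpha)$ there, since both $\beta^*$ and $\pi'(\kappa_\zeta+1)$ are below $k(\alpha)$. This contradicts the regularity of $k(\alpha)$.
\end{proof}

We can now finish the proof. Let $\eta<\omega_1$ be a limit point of $\bar T\setminus\beta_0$, and let $f\in\bar K$ be a regressive function on $\eta$. By Claim~\ref{cl:cover}, $\sup j[\eta]$ is a limit point of $E$, so it equals $\kappa_\lambda=\tau_\lambda$ for some limit $\lambda$ of main stages. The function $j(f)\restrict\kappa_\lambda$ lies in $N|\omega_1=M|\omega_1$, and hence in $M_\lambda$. So it is in the range of $i_{\xi,\lambda}$ for some main stage $\xi<\lambda$. By (a), it is constant on a tail of $E\cap\kappa_\lambda$. By Claim~\ref{cl:cover} again, $f$ is constant on a tail of $\bar T\cap\eta$.

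This conclusion mentions only $\bar K$, $\bar T$ and $\beta_0$, so it is preserved by $\pi$. That is, whenever $\eta<\omega_2$ is a limit point of $T\setminus\pi(\beta_0)$, every regressive function on $\eta$ in $K$ is constant on a tail of $T\cap\eta$. By Claim~\ref{cl:unbounded}, there is such an $\eta$ of cofinality $\omega_1$. It is measurable in $K$ by Lemma~\ref{lem:measurable}. But $\eta\in D$, because $D$ is closed, and this contradicts the choice of $D$.
\end{proof}

\begin{corollary}
If $\CCC$ holds, then there is an inner model with an inaccessible cardinal below which the measurable cardinals are stationary.
\end{corollary}

\begin{proof}
If $\sword$ does not exist, apply Theorem~\ref{th:lower}. If it does, iterate its top measure through the ordinals. In the inner model left behind, the first critical point is inaccessible and has the same subsets as in $\sword$. The top measure contains every club among these subsets as well as the set of measurable cardinals, so that set is stationary.
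\end{proof}

The top measure of $\sword$ is an iterable measure of positive order on a small model. So the next question asks whether such measures are necessary.

\begin{question}
Does $\CCC$ imply that $\sword$ exists?
\end{question}

\end{document}
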